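\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{property}{Property}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\title{Sample size needed to verify a quantum gate\\ to within a tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verifying a noisy quantum gate means deciding whether its worst-case
error, the diamond distance from a desired unitary, is at most a tolerance
$\delta$ or at least $\delta+\epsilon$. For gates of dimension $N$ and
$\epsilon\le\delta/16$ we prove the following:
\begin{enumerate}
\item every test needs $\Omega(N^2\delta/\epsilon^2)$ uses of the gate,
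even with unlimited quantum memory and feedback;
\item this bound is attained to within a factor
$O(\log^4(\delta/\epsilon))$;
\item estimating the error to within $\epsilon$ takes
$\Theta(N^2/\epsilon^2)$ uses, and an optimal procedure needs only
classical feedback and no ancilla;
\item at the precision $2^{-n/2}$ associated with $n$-bit quantum
searching, verification takes $\Theta(2^{5n/2})$ uses.
\end{enumerate}
\end{abstract}

\section{Introduction}

A laboratory instrument never implements a unitary transformation exactly.
The most that an experiment can show is that the instrument comes within
some tolerance of it. Myers and Madjid \cite{mm} asked what such an
experiment costs. They showed that an error of order $2^{-n/2}$ in one gate
can defeat an $n$-bit quantum search. Counting $N=2^n$ input states and
$\epsilon^{-2}$ trials for each, they concluded that checking the gate at
this precision takes more than $2^{2n-2}$ trials.

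Their question has since divided into two:
\begin{enumerate}
\item the \emph{exact} test, which has to pass only a perfect gate and has
to fail a gate with error $\epsilon$ or more; and
\item the \emph{tolerant} test, which has to pass every gate with error at
most $\delta$ and has to fail a gate with error $\delta+\epsilon$ or more.
\end{enumerate}
The exact test is settled. It takes $\Theta(N/\epsilon^2)$ uses if each use
is followed by a measurement, and $\Theta(N/\epsilon)$ uses if quantum
memory is allowed. The upper bounds are due to Chen, Wang and Zhang
\cite{cwz}, and the lower bounds come from Fawzi {\em et al.} \cite{ffgo}
and Regev and Schiff \cite{rs}.

An exact test is free to fail every real instrument, so it is the tolerant
test that concerns us here, along with the problem of estimating the error.
These have been solved for special kinds of error. If the instrument is
unitary and can be run backward, estimation takes $\Theta(\sqrt
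N/\epsilon)$ uses \cite{jo,bw}. Depolarizing errors are treated in
\cite{gjd}. For general errors, Gilchrist, Langford and Nielsen \cite{gln}
raised the possibility of avoiding full process tomography, and Lu {\em et
al.} \cite{lu} explored a numerical search for the worst input. But the
best guarantee known to us is still that of tomography,
$O(N^4/\epsilon^2)$ uses \cite{mb,cgoyz}, while the lower bounds inherited
from the exact test are linear in $N$. We show that the correct power of
$N$ is the square.

Section 2 formulates the problem and states the result. Section 3 proves
the lower bound by hiding one large singular value in a fixed background of
small random errors. Section 4 shows that a classical computer steering the
instruments attains the bound. Section 5 returns to quantum searching.

\section{Models for a gate under test}

We make two assumptions.

\begin{property}
Each use of the gate applies the same unknown quantum channel $\cE$ on
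$\C^N$. The inverse of the gate and its environment are not accessible.
\end{property}

\begin{property}
All other operations are trusted. They may involve ancillas, quantum
memory, measurements and feedback.
\end{property}

By following each use with the inverse of the desired unitary, we may take
that unitary to be the identity. The error of the gate is then
\[
\Delta=\tfrac12\|\cD\|_\diamond,\qquad \cD=\id-\cE .
\]
A \emph{$(\delta,\epsilon)$-test} passes the gate if $\Delta\le\delta$ and
fails it if $\Delta\ge\delta+\epsilon$, in each case with probability at
least $2/3$. Its sample size is the maximum number of uses of $\cE$.
Throughout, $c$ and $C$ are positive absolute constants that may change from
line to line.

\begin{prop}\label{main}
There is a constant $N_0$ such that the following hold for $N\ge N_0$.
\begin{enumerate}
\item[(a)] If $0<\delta\le1/2$ and $0<\epsilon\le\delta/16$, every
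$(\delta,\epsilon)$-test has sample size at least $cN^2\delta/\epsilon^2$.
\item[(b)] For $0<\epsilon\le1$, $\Delta$ can be estimated to within
$\epsilon$, with probability $2/3$, in $CN^2/\epsilon^2$ trials. Each trial
prepares a pure state of $\C^N$, uses the gate once, and makes a projective
measurement.
\item[(c)] If $0<\epsilon\le\delta\le1/2$, there is a
$(\delta,\epsilon)$-test without ancillas whose sample size is at most
$CN^2\delta\epsilon^{-2}\log^4(2\delta/\epsilon)$.
\end{enumerate}
\end{prop}

An estimate to within $\epsilon$ gives a $(\frac12,3\epsilon)$-test. Hence
for $\epsilon\le1/100$ the procedure in (b) is optimal, up to a constant,
among all procedures allowed by Property 2.

\subsection{The error as the maximum of a quadratic form}

For a linear map $\mathcal A$ on matrices, define a form
$\Phi_{\mathcal A}(X,Y)$, linear in $X$ and conjugate-linear in $Y$, by
$\Phi_{\mathcal A}(xy^\dagger,x'y'^\dagger)=y^\dagger\mathcal
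A(xx'^\dagger)y'$. Singular-value decomposition gives
\begin{equation}\label{formbound}
|\Phi_{\mathcal A}(X,Y)|\le\|\mathcal A\|_\diamond\|X\|_1\|Y\|_1 .
\end{equation}
Write $\Phi=\Phi_{\cD}$. If $\cE$ has Kraus operators $K_j$, then
\begin{equation}\label{form}
\Phi(X,X)=|\Tr X|^2-\sum_j|\Tr K_jX|^2 .
\end{equation}

\begin{prop}\label{variational}
$\Delta=\max_{\|X\|_1\le1}\Phi(X,X)$. If $\Delta>0$, there is a maximizer
whose trace is real and at least $1/4$.
\end{prop}
{\em Proof:} The diamond norm is attained on a pure state $|A\rangle$ of
$\C^N\otimes\C^N$, which we view as a matrix $A$ of unit Frobenius norm.
The operator $(\cD\otimes\id)(|A\rangle\langle A|)$ is traceless and has at
most one positive eigenvalue. Half its trace norm is therefore its largest
eigenvalue. Its expectation in a state $|B\rangle$ is
$\Phi(AB^\dagger,AB^\dagger)$. The products $AB^\dagger$ lie in the
trace-norm unit ball and cover its boundary, which proves the formula.

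Multiply a maximizer $X$ by a phase so that $\tau=\Tr X\ge0$, and put
$Y={\bf 1}/N$. By (\ref{form}), $\Phi(X-\tau Y,X-\tau Y)\le0$, and
$\Phi(Y,Y)\ge0$ by Cauchy--Schwarz. Hence
$\Delta\le2\tau\re\Phi(X,Y)\le4\tau\Delta$ by (\ref{formbound}). $\Box$

\section{Large sample size needed to verify a tolerance}

We first show that fewer than $cd^2$ uses of an isometry on $\C^d$ cannot
reveal the norm of one of its blocks. We then build that block into a gate.
Random matrices with a planted direction are a familiar source of classical
query bounds \cite{ser}, and the cost of lacking an adjoint has been studied
both classically \cite{hht} and for quantum queries \cite{tw}. As in the
polynomial method \cite{beals}, we treat the state of the tester as a
polynomial in the unknown matrix.

In this section $d$ is sufficiently large and $r=\lfloor c_0d\rfloor$,
where $c_0$ is a small constant. The other constants do not depend on $c_0$
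once it is small enough. The Euclidean norm of a vector is written $|x|$.

\subsection{Two families of isometries}

Put $D=1000d$, $\kappa=1000$ and $\theta=\kappa/(1+\kappa)$. Let $V$ be a
$D\times d$ isometry, and let $\E$ denote the Haar average over $V$. Let
$\Pi$ project on the first $2d$ coordinates of $\C^D$, and define
\[
V_+=\Pi V,\quad V_-=(1-\Pi)V,\quad P=VV^\dagger,\quad M=V_+^\dagger V_+,
\]
\[
\chi=\max\{\|M^{-1}\|,\|(1-M)^{-1}\|\}.
\]
We use the complex form of the matrix angular Gaussian law \cite{chikuse},
obtained by integrating a Gaussian matrix over its radial factor.

\begin{fact}\label{acg}
Let $W$ be a Haar $m\times k$ isometry and let $\gamma$ be positive
definite. Then $\gamma^{1/2}W(W^\dagger\gamma W)^{-1/2}$ has density
$W'\mapsto(\det\gamma)^{-k}\det(W'^\dagger\gamma^{-1}W')^{-m}$ with respect
to Haar measure.
\end{fact}

Let $w$ be a uniform unit vector in the range of $\Pi$. Define
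\[
\varphi(s)=(1+\kappa)^{-d}(1-\theta s)^{-D},\quad
\ell=\E_w\varphi(|Pw|^2),\quad
\Omega=\E_w\,\varphi'(|Pw|^2)\,ww^\dagger .
\]
By Fact \ref{acg} with $\gamma=1+\kappa ww^\dagger$, $\ell$ is a
probability density. It describes an isometry whose range has been
stretched toward a hidden direction $w$. Let $\tilde\ell$ be the same
density with $\tilde\kappa=4\kappa$ and
$\tilde\theta=\tilde\kappa/(1+\tilde\kappa)$. Note that
$0\le\varphi'\le D\kappa\varphi$ on $[0,1]$. Also $\Omega$ commutes with
$\Pi P\Pi$, as one sees by averaging the phases of $w$ in an eigenbasis of
$\Pi P\Pi$.

\begin{prop}\label{typical}
Except with probability $e^{-cd}$, $\|V_+\|\le1/8$ under Haar measure and
$\|V_+\|\ge2/3$ under $\ell$. Under both $\ell$ and $\tilde\ell$, the mean
of $\chi^4$ is at most $d^C$, and $\chi$ is at most a constant $\chi_0$
except with probability $e^{-cd}$.
\end{prop}
{\em Proof:} A Haar isometry is $Z(Z^\dagger Z)^{-1/2}$ with $Z$ standard
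complex Gaussian. Let $Z_\pm$ be the two blocks of $Z$. For a fixed ratio
$m/d\ge2$, the singular values of an $m\times d$ Gaussian matrix lie within
$1.1\sqrt d$ of $\sqrt m$, except with probability $e^{-cd}$ \cite{ht}.
This gives $\|V_+\|\le\|Z_+\|/s_{\min}(Z)\le1/8$ and
$\chi\le\|Z\|^2\max_\pm s_{\min}(Z_\pm)^{-2}\le C$. Furthermore
$s_{\min}(Z_\pm)^{-2}\le\Tr(Z_\pm^\dagger Z_\pm)^{-1}$, a sum of $d$
reciprocals of Gamma variables of shape at least $d+1$. Hence
$\E\chi^4\le d^C$.

Stretching the range by $\gamma^{1/2}$, which commutes with $\Pi$,
multiplies $\chi$ by at most $\|\gamma\|$. It changes $s=|Pw|^2$ to
$(1+\kappa)s/(1+\kappa s)$, which is then a lower bound on $\|V_+\|^2$. The
variable $s$ has law Beta$(d,D-d)$, so it exceeds $0.0009$ except with
probability $e^{-cd}$. In that event the lower bound exceeds $4/9$. $\Box$

\medskip
A \emph{circuit of $K$ steps} starts from a fixed unit vector $\Psi_0$,
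forms
\[
\Psi_t=U_t\,\bigl({\bf 1}\oplus(V\otimes{\bf 1})\bigr)\Psi_{t-1}
\qquad(t=1,\dots,K)
\]
with fixed isometries $U_t$, and measures a fixed projector to decide
whether to pass. Let $p_1$ and $p_\ell$ be its mean probabilities of
passing under Haar measure and under $\ell$. The next three subsections
prove the following.

\begin{prop}\label{circuit}
Every circuit of at most $r^2$ steps satisfies
$p_1^2\le1.1\,p_\ell+e^{-cd}$.
\end{prop}

\subsection{Polynomials in the isometry}

A \emph{polynomial} is a polynomial in the entries of $V$, not their
conjugates, and may take vector values. A \emph{weight} is a nonnegative
integrable function of the spectrum of $M$. Both $\ell$ and $\tilde\ell$
are weights. For a weight $\mu$, define an inner product and a self-adjoint
operator $T_\mu$ on polynomials by
\[
\langle f,g\rangle_\mu=\E[\mu f^\dagger g]=\langle f,T_\mu g\rangle ,
\]
where we omit the subscript when $\mu=1$. These inner products are
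invariant under $U(2d)\times U(D-2d)$ acting on the rows of $V$ and under
$U(d)$ acting on its columns. In particular $T_\mu$ preserves degree. With
$\partial_{ab}=\partial/\partial V_{ab}$, for $g$ valued in $\C^D$ and $h$
valued in $\C^d$, put
\[
Qh=Vh,\qquad(\dv g)_b=\sum_a\partial_{ab}g_a,\qquad
(Jh)_b=\sum_{a,b'}V_{ab'}\partial_{ab}h_{b'} .
\]
Then $\dv(Vh)=(D+J)h$. We need two results from representation theory. The
first is the characteristic identity for $\mathfrak{gl}_k$ \cite{green}.

\begin{fact}\label{char}
Let $E_{ij}$ be the standard generators of $\mathfrak{gl}_k$ in an
irreducible unitary representation of highest weight $\lambda$. The
operator matrices $[E_{ij}]$ and $[E_{ji}]$ are self-adjoint. Their
eigenvalues lie among the numbers $\lambda_i+k-i$ and $\lambda_i+1-i$,
respectively, where $1\le i\le k$.
\end{fact}

Applied to the columns of $V$, this shows that $J$ is self-adjoint for
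every weight and that $J\ge1-d$. Thus
\begin{equation}\label{Jbound}
\|(D+J)^{-1}h\|_\mu\le\|h\|_\mu/(D-d).
\end{equation}
Applied to the rows of $V_\pm$, with $E_{ij}=\sum_bV_{ib}\partial_{jb}$, it
gives
\begin{equation}\label{divbound}
\|V_\pm\dv g_\pm\|_\mu\le(D+\deg g)\|g_\pm\|_\mu ,
\end{equation}
where $g_+=\Pi g$ and $g_-=(1-\Pi)g$.

The second result is due to Karp and Purbhoo \cite[Theorem 1.3(i)]{kp}. The
same operators appear as higher Gaudin Hamiltonians in \cite{altz}.

\begin{fact}\label{bethe}
Fix $z_1,\dots,z_t\in\C$. As $\lambda$ ranges over partitions, with
characters $\mathrm{ch}^\lambda$, the elements
\[
\sum_{B\subseteq\{1,\dots,t\},\ |B|=|\lambda|}\ \ \sum_{\sigma\in S_B}
\mathrm{ch}^\lambda(\sigma)\,\sigma\prod_{i\notin B}z_i
\]
of the group algebra of $S_t$ commute with one another.
\end{fact}

\begin{prop}\label{commute}
The operators $T_\mu$ commute with one another. They preserve the space
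$\mathcal S$ of polynomials of the form $V_+h_++V_-h_-$.
\end{prop}
{\em Proof:} Polynomials of different bidegrees in $(V_+,V_-)$ are
orthogonal for every weight. Those of bidegree $(j,k)$ are spanned by
$f_{\eta,\xi}=\eta^\dagger(V_+^{\otimes j}\otimes V_-^{\otimes k})\xi$.
By Schur--Weyl duality, averaging over the row group turns
$\eta\eta'^\dagger$ into an element $A_{\eta\eta'}$ of the group algebra of
$S_j\times S_k$. Therefore
\[
\langle f_{\eta,\xi},f_{\eta',\xi'}\rangle_\mu
=\xi^\dagger A_{\eta\eta'}L_\mu\xi',\qquad
L_\mu=\E[\mu\,M^{\otimes j}\otimes(1-M)^{\otimes k}],
\]
and so $T_\mu f_{\eta,\xi}=f_{\eta,L_1^{-1}L_\mu\xi}$.

Up to sign, the tensor product in $L_\mu$ is $\bigotimes_i(z_i+M)$ with
$z_i\in\{0,-1\}$. Expand it over the set $B$ of factors that contribute
$M$. The average of $M^{\otimes B}$ over unitary conjugation is a central
element of the group algebra of $S_B$, with coefficients that depend on $B$
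only through $|B|$. So every $L_\mu$ is a linear combination of the
elements in Fact \ref{bethe}. The $L_\mu$ therefore commute, and so do the
$T_\mu$.

Finally, $V_\pm h$ is a sum of vectors whose $a$-th components are
$f_{\eta\otimes e_a,\xi}$ with $\xi$ independent of $a$, and every such
vector has the form $V_\pm h$. The operator $T_\mu$ changes only $\xi$, so
it preserves this form. $\Box$

\begin{prop}\label{parts}
The adjoint of $Q$ is $Q^\dagger=(D+J)^{-1}\dv$. If $\dv g=0$, then
\[
\langle g,V(D+J)h\rangle_\ell=\E[g^\dagger(1-P)\Omega Vh].
\]
\end{prop}
{\em Proof:} The operators $\sum_b(V_{cb}\partial_{ab}-\bar
V_{ab}\bar\partial_{cb})$ generate left multiplication by $U(D)$, so their
values have Haar mean zero. Apply them to $\ell\,\bar g_c(Vh)_a$ and sum
over $a$ and $c$. Use $\partial_{ab}\ell=\E_w\varphi'\,\bar w_a(V^\dagger
w)_b$ and $V^\dagger V=1$. The result is
\[
\E[\ell g^\dagger V(D+J)h+g^\dagger P\Omega Vh]
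=\E[\ell(\dv g)^\dagger h+g^\dagger\Omega Vh].
\]
This gives the second claim. The same calculation with $1$ in place of
$\ell$ has no $\Omega$ terms and gives the first. $\Box$

\subsection{Polynomials of low degree miss the hidden direction}

The matrix $\Omega$ has trace of order $d\ell$, and it can be nearly of
rank one. The next proposition says that, apart from an exponentially small
term, polynomials of degree at most $r^2$ see it as if it were spread
evenly.

\begin{prop}\label{overlap}
There is a number $\nu=e^{-cd}$ such that every polynomial $g$ of degree at
most $r^2$, with values in the range of $\Pi$, satisfies
\[
\E[g^\dagger\Omega g]\le C\|g\|^2_{\ell+\nu\tilde\ell}.
\]
\end{prop}
{\em Proof:} Write $V=(V_1,V_2)$, where $V_1$ consists of the first $r$
columns.

{\em Step 1: reduction.} We show that it is enough to treat polynomials, of
any degree, for which
\begin{equation}\label{det}
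g(V_1,V_2U)=(\det U)^r\,g(V_1,V_2),\qquad U\in U(d-r).
\end{equation}
Both sides of the inequality are Hermitian forms invariant under the column
group $U(d)$. By Schur's lemma we may take $g$ to be a unit highest-weight
vector, of weight $\lambda$ with $|\lambda|\le r^2$. Each form is constant
on the unit vectors of the irreducible module that $g$ generates.

Under $U(d-r)$, $g$ generates a module with highest weight
$(\lambda_{r+1},\dots,\lambda_d)$, all of whose entries lie in $[0,r]$. Let
$g^i$ be an orthonormal basis of this module. Its dual, multiplied by
$\det^r$, is a polynomial representation, so it occurs in some
$(\C^{d-r})^{\otimes k}$. Let $\xi_i$ be the dual orthonormal basis there.
Then $\sum_ig^i\otimes V_2^{\otimes k}\xi_i$ satisfies (\ref{det}), and so
does each of its components along the second factor. The vectors
$V_2^{\otimes k}\xi_i$ are orthonormal. Hence the sum of either form over
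those components equals its sum over the $g^i$. This proves the reduction.

{\em Step 2: conditioning.} Fix $V_1$. We prove the inequality for the
conditional average $\E_2$ over $V_2$, which is a Haar isometry into the
orthogonal complement $\mathcal K$ of the range of $V_1$. Let $\mathcal F$
be the space of scalar polynomials in $V_2$ that satisfy (\ref{det}), with
the inner product given by $\E_2$. For the rest of this proof, norms and
inner products refer to this space.

The elements of $\mathcal F$ are forms of degree $r$ in the maximal minors
of $V_2$. They thus have degree at most $r$ in each row, in any basis of
$\mathcal K$. For an operator $\gamma$ on $\mathcal K$, put
$(R(\gamma)f)(V_2)=f(\gamma V_2)$. Then
$R(\gamma\gamma')=R(\gamma')R(\gamma)$ and
$R(\gamma)^\dagger=R(\gamma^\dagger)$. Let $\dot R$ be the derivative of
$R$ at the identity.

Let $A$ be the restriction of $1-V_1V_1^\dagger$ to the range of $\Pi$. The
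operator $H=1-A^\dagger A$ is positive and has rank at most $r$. Set
\[
y=Aw,\quad q=w^\dagger Hw,\quad\gamma=1+\kappa yy^\dagger,\quad
b=1+\kappa|y|^2=(1+\kappa)(1-\theta q),
\]
\[
m=D-d+r,\qquad\omega=(1+\kappa)^{D-d}b^{-m}.
\]
Since $b\det(V_2^\dagger\gamma^{-1}V_2)=(1+\kappa)(1-\theta|Pw|^2)$, we have
\[
\varphi(|Pw|^2)=(1+\kappa)^{D-d}b^{-D}\det(V_2^\dagger\gamma^{-1}V_2)^{-D}.
\]
Use $D-r$ of the $D$ powers of the determinant to change variables by Fact
\ref{acg}. By (\ref{det}), the other $r$ powers cancel the factor that
normalizes $\gamma^{1/2}V_2$. Hence, for $f\in\mathcal F$,
\begin{equation}\label{cond}
\E_2\bigl[\varphi(|Pw|^2)|f|^2\bigr]
=\omega\,\E_2|f(\gamma^{1/2}V_2)|^2=\omega\langle f,R(\gamma)f\rangle .
\end{equation}
The bound on row degrees gives $1\le R(\gamma)\le b^r$.

{\em Step 3: the case $\kappa(D-d)\|H\|\le(2\kappa+1)d$.} Define positive
operators on $\mathcal F\otimes\C^{2d}$ by
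\[
\Lambda=\E_w[\omega R(\gamma)]\otimes{\bf 1},\qquad
S=\E_w[\omega b^{-1}R(\gamma)\otimes ww^\dagger].
\]
By (\ref{cond}), $\E_2[\ell|g|^2]=\langle g,\Lambda g\rangle$ and
$\E_2[g^\dagger\Omega g]\le D\kappa(1+\kappa)\langle g,Sg\rangle$. It
suffices to show that $S\le(2/d)\Lambda$.

For a smooth function $G(w)$, apply the rotation generator
$w_i\partial_k-\bar w_k\bar\partial_i$ to $Gw_k\bar w_j$, sum over $k$, and
average over the sphere. This gives
\begin{equation}\label{sphere}
\E_w[(2d\,G+w\cdot\partial G)\,w_i\bar w_j]
=\delta_{ij}\E_wG+\E_w[\bar w_j\,\bar\partial_iG].
\end{equation}
Take $G=\omega R(\gamma)$. Because $\gamma y=by$, we have
$\bar\partial_i\gamma=(\kappa/b)\gamma\,y(Ae_i)^\dagger$ and
$w\cdot\partial\gamma=(\kappa/b)\gamma\,yy^\dagger$. Therefore
\begin{align*}
\bar\partial_iG&=\frac{\kappa}{b}\sum_k
\bigl[F_{ik}-m(1-H)_{ik}\bigr]w_k\,G,
\qquad F_{ik}=\dot R\bigl(Ae_k(Ae_i)^\dagger\bigr),\\
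2d\,G+w\cdot\partial G&=\frac1b\bigl[2d(1+\kappa)-\kappa m
+\kappa(m-2d)q+\kappa\dot R(yy^\dagger)\bigr]G .
\end{align*}
The last two terms in the second bracket are positive and commute with $G$.
So (\ref{sphere}) becomes
\begin{equation}\label{cavity}
YS+S'=\Lambda,\qquad Y=2d(1+\kappa)-\kappa mH-\kappa F,\qquad S'\ge0 .
\end{equation}

The form $\langle g,Fg\rangle$ is the form of the row matrix $[E_{ij}]$ on
$\mathcal F\otimes\mathcal K$, evaluated at $Ag$. By Fact \ref{char} it is
nonnegative, and it is at most $(k+r)\|g\|^2$ when $g$ takes values in a
fixed subspace of dimension $k$. Split $g=g'+g''$, with $g'$ valued in the
range of $H$ and $g''$ in its kernel. Then
\[
\langle g,Fg\rangle\le\bigl(\sqrt{2r}\,\|g'\|+\sqrt{2d+r}\,\|g''\|\bigr)^2
\le2d\|g''\|^2+C\sqrt{rd}\,\|g\|^2 .
\]
In the present case $\kappa m\langle g,Hg\rangle\le((2\kappa+1)d+\kappa
r)\|g'\|^2$. Hence $Y\ge d-C\sqrt{rd}\ge d/2$ for small $c_0$. By
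(\ref{cavity}), $YS$ is self-adjoint, so $Y$ and $S$ commute. It follows
that $(d/2)S\le YS\le\Lambda$.

{\em Step 4: the case $\kappa(D-d)\|H\|>(2\kappa+1)d$.} Let
$I(\theta)=\E_w(1-\theta q)^{-(D-d)}$. Equation (\ref{cond}) and the bounds
on $R(\gamma)$, applied with $\kappa$ and with $\tilde\kappa$, give
\[
\E_2[g^\dagger\Omega g]\le D\kappa\,I(\theta)\|g\|^2,\qquad
\E_2[\tilde\ell|g|^2]\ge(1+\tilde\kappa)^{-r}I(\tilde\theta)\|g\|^2 .
\]
The squared overlap of $w$ with a top eigenvector of $H$ exceeds $x$ with
probability $(1-x)^{2d-1}$. Therefore, for a small constant $x$,
\[
I(\tilde\theta)\ge(1-x)^{2d}e^{\tilde\theta x(D-d)\|H\|}
\ge\Bigl[(1-x)\exp\frac{(4\kappa+2)x}{4\kappa+1}\Bigr]^{2d}\ge e^{cd}.
\]
Since $1-\theta q\ge(1-\tilde\theta q)^{\theta/\tilde\theta}$, Jensen's
inequality gives $I(\theta)\le I(\tilde\theta)^{\theta/\tilde\theta}\le
e^{-cd}I(\tilde\theta)$. For small $c_0$, the factor
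$D\kappa(1+\tilde\kappa)^r$ takes away at most half of this exponent. Thus
$\E_2[g^\dagger\Omega g]\le\nu\,\E_2[\tilde\ell|g|^2]$. $\Box$

\subsection{Each use reveals little}

Collect the rare events in the weight
\[
a=\chi\,\bigl(\ell\,{\bf 1}_{\chi>\chi_0}+\nu\tilde\ell\bigr).
\]
Then $\chi(\ell+\nu\tilde\ell)\le\chi_0\ell+a$. By Proposition
\ref{typical} and Cauchy--Schwarz, $\E[\chi a]\le\zeta^2$ for some
$\zeta=e^{-cd}$.

\begin{prop}\label{step}
If $g$ has degree at most $r^2$, then
\[
\|Q^\dagger g\|_\ell^2\le(1+C/d^2)\|g\|_\ell^2+Cd^2\|g\|_{\chi a}^2 .
\]
\end{prop}
{\em Proof:} By Proposition \ref{commute}, projecting $g$ onto $\mathcal S$
increases neither norm on the right. It leaves $Q^\dagger g$ unchanged,
because $\mathcal S$ contains the range of $Q$. So assume $g\in\mathcal S$.
Put $h=Q^\dagger g$ and $f=g-Vh=V_+h_++V_-h_-$. Since $Q$ is an isometry,
$Q^\dagger f=0$, and so $\dv f=0$.

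Let $k=h_+-h_-$ and $\tilde h=(D+J)^{-1}h$. Then $\Pi(1-P)f=(1-\Pi
P\Pi)V_+k$, and $|V_+k|^2\le2\chi|f|^2$ at every $V$. The contraction
$1-\Pi P\Pi$ commutes with $\Omega$. Propositions \ref{parts} and
\ref{overlap}, with (\ref{Jbound}), now give
\[
|\langle f,Vh\rangle_\ell|\le\|\Omega^{1/2}V_+k\|\,
\|\Omega^{1/2}V_+\tilde h\|
\le\frac Cd\,\|f\|_{\ell+a}\|h\|_{\ell+a}.
\]
Twice the right side is at most
$\|f\|_{\ell+a}^2+Cd^{-2}\|h\|^2_{\ell+a}$. Expanding $\|Vh+f\|_\ell^2$, we
obtain
\[
\|g\|_\ell^2\ge(1-C/d^2)\|h\|_\ell^2-\|f\|_a^2-\|h\|_a^2 .
\]
Every $x\in\C^d$ satisfies $|x|^2\le\chi|V_\pm x|^2$. Hence (\ref{Jbound})
and (\ref{divbound}) give
\[
\|h\|_a\le\frac1{D-d}\sum_\pm\|V_\pm\dv g_\pm\|_{\chi a}\le Cd\|g\|_{\chi a}.
\]
The same bound holds for $\|f\|_a\le\|g\|_a+\|h\|_a$. $\Box$

\medskip\noindent
{\em Proof of Proposition \ref{circuit}:} Let $\Theta$ be the spectral
projector of $T_{\chi a}$ for the interval $[0,\zeta]$. By Proposition
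\ref{commute} it commutes with $T_\ell$, so it does not increase
$\|\cdot\|_\ell$. Each $\Psi_t(V)$ is a unit vector, so
$\langle\Psi_t,T_{\chi a}\Psi_t\rangle\le\zeta^2$. Hence
$\|(1-\Theta)\Psi_t\|\le\sqrt\zeta$.

Let $Q_t$ be step $t$ of the circuit, viewed as an isometry from
polynomials of degree at most $t-1$ to those of degree at most $t$. Let
$\Pi_{\rm pass}$ be the final projector. Define
\[
f_K=\Theta\,\Pi_{\rm pass}\Psi_K,\qquad f_{t-1}=\Theta\,Q_t^\dagger f_t .
\]
Then $\|f_t\|\le1$, $\|f_t\|^2_{\chi a}\le\zeta$ and $\|f_K\|_\ell^2\le
p_\ell$. Each application of $\Theta$ changes the inner product with
$\Psi_t$ by at most $\sqrt\zeta$, so
\[
\|f_0\|\ge|\langle f_0,\Psi_0\rangle|\ge p_1-(K+1)\sqrt\zeta .
\]
On the summand where $V$ acts, apply Proposition \ref{step} to each
component of $U_t^\dagger f_t$. On the other summand the adjoint only
discards the top degree. Thus
$\|f_{t-1}\|_\ell^2\le(1+C/d^2)\|f_t\|_\ell^2+Cd^2\zeta$. Since $f_0$ is
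constant,
\[
\|f_0\|^2=\|f_0\|_\ell^2\le e^{Cc_0^2}(p_\ell+Cd^4\zeta).
\]
Choose $c_0$ small enough that $e^{Cc_0^2}\le1.1$. $\Box$

\subsection{Lower bound on sample size for a gate}

We now prove Proposition \ref{main}(a). Let $d=\lfloor(N-1)/3\rfloor$. In
$\C^N$ choose orthogonal subspaces of dimensions $d$ and $2d$, and a unit
vector $e$ orthogonal to both. Let $\Pi_0$ project on the first subspace.
Let $B=V_+\Pi_0$, regarded as a map into the second. Put
\[
\beta=8\epsilon/\delta\le\tfrac12,\qquad
p=\frac{\delta}{3/4+\beta/8}\in[\delta,\tfrac43\delta],\qquad
L=\tfrac12+\beta B,
\]
and define the channel
\[
\cE_V(\rho)=(1-p)\rho+p\,L\rho L^\dagger
+p\Tr[(1-L^\dagger L)\rho]\,ee^\dagger .
\]

{\em The error of $\cE_V$.} By (\ref{form}),
\[
\Phi(X,X)/p=|\Tr X|^2-|\Tr LX|^2-|(1-L^\dagger L)^{1/2}Xe|^2 .
\]
Let $\sigma=\|V_+\|$. If $\|X\|_1\le1$ and $|\Tr X|=\tau$, the right side
is at most $\tau^2-(\tau/2-\beta\sigma)_+^2$, which increases with
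$\tau\le1$. For a lower bound take unit vectors $x,y$ with $Bx=\sigma y$,
and put $X=\frac12(x-y)(x-y)^\dagger$. This gives the value
$1-(1-\beta\sigma)^2/4$. Hence
\[
\tfrac34+\tfrac38\beta\sigma\le\Delta/p\le\tfrac34+\beta\sigma .
\]
So $\sigma\le1/8$ implies $\Delta\le\delta$, while $\sigma\ge2/3$ implies
$\Delta\ge\delta+p\beta/8\ge\delta+\epsilon$. By Proposition \ref{typical},
a $(\delta,\epsilon)$-test passes $\cE_V$ with mean probability at least
$2/3-e^{-cd}$ under Haar measure, and at most $1/3+e^{-cd}$ under $\ell$.

{\em The gate uses $V$ only weakly.} A dilation of $\cE_V$ sends $\psi$ to
\[
\sqrt{1-p}\,\psi\oplus\sqrt p\,L\psi\oplus\sqrt p\,e\otimes
\Bigl[(\tfrac12-\beta B)\psi\oplus\sqrt2\,\beta V_-\Pi_0\psi
\oplus(\tfrac12-2\beta^2\Pi_0)^{1/2}\psi\Bigr],
\]
where the environment holds the bracket and the label of the summand. This
has the form $W_0\psi+\alpha W_1V\Pi_0\psi$, with
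\[
\alpha^2=2p\beta^2\le171\,\epsilon^2/\delta .
\]
Here $W_0$ and $W_1$ do not depend on $V$ and have orthogonal ranges. Both
$W_1$ and $\psi\mapsto(W_0\psi,\alpha\Pi_0\psi)$ are isometries.

{\em From $T$ weak uses to a short circuit.} We cut the wires that pass
through $V$, a device used in the theory of transducers \cite{bjy}. Keeping
all environments and deferring all measurements, a test of sample size $T$
evolves by
\[
x_t=\alpha\Pi_0\psi_t,\qquad y_t=Vx_t,\qquad
\psi_{t+1}=U_t(W_0\psi_t+W_1y_t),
\]
where identities on other registers are omitted. Regard the $y_t$ as free
inputs. Since $|\psi_{t+1}|^2+|x_t|^2=|\psi_t|^2+|y_t|^2$, the map
\[
\mathcal W:(\psi_1,y_1,\dots,y_T)\mapsto(\psi_{T+1},x_1,\dots,x_T)
\]
is an isometry that does not depend on $V$.

In the actual run, let $z^{(k)}$ and $x^{(k)}$ be the parts of $\psi_{T+1}$
and $(x_1,\dots,x_T)$ that are homogeneous of degree $k$ in $V$. Then
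\[
(z^{(0)},x^{(0)})=\mathcal W(\psi_1,0),\qquad
(z^{(k)},x^{(k)})=\mathcal W(0,Vx^{(k-1)}).
\]
So a circuit of $K=r^2$ steps prepares $(z^{(0)},\dots,z^{(K)},x^{(K)})$.
Let it apply the final projector of the test to each $z^{(k)}$ and fail on
$x^{(K)}$.

Different degrees are orthogonal under both of our distributions. The mean
passing probability of the circuit therefore lies below that of the test by
at most the mean of $\sum_{k>K}|z^{(k)}|^2=|x^{(K)}|^2$. The numbers
$|x^{(k)}|^2$ are nonincreasing in $k$, and their means sum to at most
$\alpha^2T$. Hence the loss is at most $\alpha^2T/K$.

If $\alpha^2T\le K/100$, the circuit has $p_1\ge0.65$ and $p_\ell\le0.34$.
This contradicts Proposition \ref{circuit}. Therefore $T\ge
cN^2\delta/\epsilon^2$. $\Box$

\section{Classical feedback attains the bound}

The upper bound comes from climbing toward the maximum in Proposition
\ref{variational}. The climb needs only the gradient of the form, which has
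$N^2$ entries, whereas the channel has about $N^4$.

\subsection{A gradient from a single trial}

\begin{prop}\label{gradient}
Let $\mathcal A$ be a channel and $\|X\|_1\le1$. One use of $\mathcal A$,
on a pure state and with a projective measurement, yields a random matrix
$\hat G$ such that, for all matrices $Y$ and unit vectors $u,u'$,
\[
\E\Tr(Y^\dagger\hat G)=\Phi_{\mathcal A}(X,Y),\qquad
\|\hat G\|\le8N^{3/2},\qquad\E|u^\dagger\hat Gu'|^2\le96N .
\]
\end{prop}
{\em Proof:} Draw a term $xy^\dagger$ of the singular-value decomposition
of $X$, with probability proportional to its singular value. Draw
$v\in\C^N$ whose entries are independent uniform phases. Put
$\psi=x+v/\sqrt N$, prepare $\psi/|\psi|$, and call the output state
$\rho$. Then do one of the following, each with probability $1/2$.
\begin{enumerate}
\item Measure $yy^\dagger$. Set $\xi=2y$ on success and $\xi=0$ otherwise.
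\item Extend $y$ to an orthonormal basis, multiply the other basis vectors
by independent uniform phases, and measure in the Fourier transform of that
basis. The observed vector is $(y+z)/\sqrt N$ with $z\perp y$. Set
$\xi=2z$.
\end{enumerate}
In the second case $z$ has density $(y+z)^\dagger\rho(y+z)$ with respect to
independent uniform phases. For such phases $\E
zz^\dagger=1-yy^\dagger$ and $\E|u^\dagger z|^4\le2$, and every moment that
is not invariant under a common phase vanishes. Under the observed law,
therefore, $\E z=(1-yy^\dagger)\rho y$ and $\E|u^\dagger z|^2\le2$. Thus
$\E\xi=\rho y$, $|\xi|\le2\sqrt N$ and $\E|u^\dagger\xi|^2\le6$.

Set $\hat G=\sqrt N\,\|X\|_1|\psi|^2\,v\xi^\dagger$. The two bounds follow
from $|\psi|\le2$ and $\E vv^\dagger=1$. Averaging over the common phase of
$v$ leaves only the term $xv^\dagger$ of $\psi\psi^\dagger$, so
\[
\sqrt N\,\E_v[y^\dagger\mathcal A(\psi\psi^\dagger)Y^\dagger v]
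=\E_v[y^\dagger\mathcal A(xv^\dagger)Y^\dagger v]
=\Phi_{\mathcal A}(xy^\dagger,Y).
\]
Averaging over the choice of $xy^\dagger$ gives the mean. $\Box$

\subsection{Climbing toward the worst input}

We allow a trial to repeat the gate, so that one proposition covers parts
(b) and (c).

\begin{prop}\label{climb}
Let $\cD'=\sum_jc_j(\id-\cE^{k_j})$, with known real $c_j$ and known
positive integers $k_j$. Suppose that $\|\cD'-\cD\|_\diamond\le c\epsilon$
for a sufficiently small $c$, and let
$s\ge\max\{\sum_j|c_j|,\delta,\epsilon\}$. Then there is a
$(\delta,\epsilon)$-test with $Cs^2N^2/\epsilon^2$ trials, each using one of
the channels $\cE^{k_j}$.
\end{prop}
{\em Proof:} On the convex set of $X$ with $\|X\|_1\le1$ and real trace
$\tau\ge1/4$, define
\[
f(X)=\frac{\Phi(X,X)-\delta}{\tau}
=\tau-\frac{\sum_j|\Tr K_jX|^2+\delta}{\tau}.
\]
This function is concave. By Proposition \ref{variational}, its maximum
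$f^*$ is at most $0$ if $\Delta\le\delta$, and at least $\epsilon$ if
$\Delta\ge\delta+\epsilon$. If $G$ is the matrix with
$\Phi(X,Y)=\Tr Y^\dagger G$, the gradient of $f$ at $X$ is
\[
\Gamma=\frac{2G}{\tau}-\frac{\re\Tr X^\dagger G-\delta}{\tau^2}\,{\bf 1}.
\]

Draw $j$ with probability proportional to $|c_j|$, and obtain $\hat G_j$
from Proposition \ref{gradient} applied to $\cE^{k_j}$. Put $\hat
G=(\sum_i|c_i|)\operatorname{sign}(c_j)(\tau{\bf 1}-\hat G_j)$, which is
unbiased for $\Phi_{\cD'}(X,\cdot)$. Substituting $\hat G$ for $G$ gives an
estimate $\hat\Gamma$ of $\Gamma$, and an estimate $\hat f=(\re\Tr
X^\dagger\hat G-\delta)/\tau$ of $f(X)$. By (\ref{formbound}), both have
bias at most $C\|\cD'-\cD\|_\diamond$. For unit vectors $u,u'$,
\[
\|\hat\Gamma\|\le CsN^{3/2},\qquad
\E|u^\dagger\hat\Gamma u'|^2\le Cs^2N,\qquad\E\hat f^2\le Cs^2N .
\]

We use mirror ascent with the square-root regularizer of Allen-Zhu, Liao
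and Orecchia \cite{alo}. The matrices with $\|X\|_1\le1$ are exactly those
of the form $2Z_{12}$, where $Z$ is a $2N\times2N$ density matrix written in
blocks. Let $\mathcal Z$ be the set of such $Z$ for which $\tau$ is real
and at least $1/4$. The Bregman divergence of $-2\Tr Z^{1/2}$ is
\[
\mathcal B(Z,Z')=\Tr ZZ'^{-1/2}+\Tr Z'^{1/2}-2\Tr Z^{1/2}.
\]
Let $Z_1$ maximize $\Tr Z^{1/2}$ on $\mathcal Z$, so that $\mathcal
B(Z,Z_1)\le2\sqrt{2N}$ on $\mathcal Z$. At trial $i$, form the estimates at
$X_i=2(Z_i)_{12}$ and set
\[
H_i=\begin{pmatrix}0&\hat\Gamma_i\\ \hat\Gamma_i^\dagger&0\end{pmatrix},
\qquad
Z_{i+1}=\arg\max_{Z\in\mathcal Z}\{\eta\Tr H_iZ-\mathcal B(Z,Z_i)\}.
\]
The iterates are positive definite. Take $\eta=c\epsilon/(s^2N^{3/2})$, so
that $\eta\|H_i\|\le1/2$. For any $Z^*\in\mathcal Z$, optimality of
$Z_{i+1}$ gives
\[
\eta\Tr H_i(Z^*-Z_i)\le\mathcal B(Z^*,Z_i)-\mathcal B(Z^*,Z_{i+1})+\varrho_i,
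\]
where $\varrho_i=\sup_{Z\ge0}\{\eta\Tr H_i(Z-Z_i)-\mathcal B(Z,Z_i)\}$. With
$A=Z_i^{-1/2}\ge1$, the supremum is attained at $Z=(A-\eta H_i)^{-2}$, and
\[
\varrho_i=\eta^2\Tr[A^{-1}H_i(A-\eta H_i)^{-1}H_iA^{-1}]
\le2\eta^2\Tr[Z_iH_iZ_i^{1/2}H_i].
\]
Evaluating in an eigenbasis of $Z_i$ shows that the conditional mean of
$\varrho_i$ is at most $C\eta^2s^2N\Tr Z_i^{1/2}\le C\eta^2s^2N^{3/2}$.

Take $Z^*$ to represent a maximizer $X^*$ of $f$, and note that $\Tr
H_i(Z^*-Z_i)=\re\Tr(X^*-X_i)^\dagger\hat\Gamma_i$. Summing over $T$ trials
and using concavity,
\[
\E\Bigl[f^*-\frac1T\sum_if(X_i)\Bigr]
\le\frac{C\sqrt N}{\eta T}+C\eta s^2N^{3/2}+C\|\cD'-\cD\|_\diamond .
\]
With suitable constants and $T=Cs^2N^2/\epsilon^2$, this is at most
$\epsilon/40$. The bracket is nonnegative, so it is at most $\epsilon/4$
with probability at least $0.9$.

The average of the $\hat f_i$ differs from that of the $f(X_i)$ by the bias
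and by a martingale average of variance at most $Cs^2N/T$. The difference
is at most $\epsilon/8$ with probability at least $0.9$. The test passes
the gate when the average of the $\hat f_i$ is below $\epsilon/2$. $\Box$

\medskip\noindent
{\em Proof of Proposition \ref{main}(b):} Take $\cD'=\cD$ and $s=1$. Start
with the interval $[0,1]$. At each stage, run the test whose thresholds are
the two trisection points of the interval, and discard the third that its
answer excludes. Stop when the length is at most $\epsilon$. At the $j$-th
stage from the end, take the majority of $Cj$ runs, so that the error
probability is at most $2^{-j}/3$. The total number of trials is
$C\sum_jj(4/9)^jN^2/\epsilon^2\le CN^2/\epsilon^2$. $\Box$

\subsection{Small tolerances call for repeating the gate}

Repeating a gate magnifies its error, as is exploited in \cite{hkot,cwz}.
To keep a small relative margin we combine several numbers of repetitions
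by polynomial interpolation.

\medskip\noindent
{\em Proof of Proposition \ref{main}(c):} Suppose first that
$\Delta\le4\delta$. Put $k=\lceil C\log(2\delta/\epsilon)\rceil$ and
$m=\lfloor1/(16\delta k^2)\rfloor$. If $m=0$, the test with $\cD'=\cD$
already meets the bound. Otherwise let $k_j=j^2m$ for $0\le j\le k$, and
let $c_j$ be the value at $1$ of the $j$-th Lagrange polynomial for these
nodes. The term $j=0$ of $\cD'$ vanishes and is dropped. For $j\ge1$,
\[
|c_j|\le\frac1{j^2m}\prod_{1\le i\le k,\ i\ne j}\frac{i^2}{|i^2-j^2|}
=\frac{2(k!)^2}{j^2m\,(k-j)!\,(k+j)!}\le\frac2{j^2m}.
\]
So we may take $s=128\delta k^2\ge4/m$.

Expand $\id-\cE^t=-\sum_{i\ge1}\binom ti(-\cD)^i$. Interpolation is exact
on the terms with $i\le k$, and at $t=1$ these sum to $\cD$. Since
$k_j\|\cD\|_\diamond\le1/2$, the remaining terms give
$\|\cD'-\cD\|_\diamond\le s2^{-k}\le c\epsilon$. Proposition \ref{climb}
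then needs $CN^2\delta^2k^4/\epsilon^2$ trials of at most $1/(16\delta)$
uses each. This is the stated bound.

To remove the supposition, let $I\ge0$ be least with $2^{I+2}\delta\ge1$.
For $i=I,\dots,1$ in turn, first run the $(2^i\delta,2^i\delta)$-test just
constructed, taking the majority of $Ci$ runs. Fail the gate if any stage
fails it. Except with total probability $1/10$, a gate with
$\Delta\le\delta$ passes every stage, and a gate that passes stage $i$ has
$\Delta<2^{i+1}\delta$, as the next stage requires. These stages cost
$C\sum_iiN^2/(2^i\delta)\le CN^2/\delta$ uses. A constant number of
repetitions of the final test brings the overall error below $1/3$. $\Box$

\section{Concluding remarks}

Take $N=2^n$, the tolerance $\delta=2^{-n/2}$ suggested by the search
example of \cite{mm}, and $\epsilon=\delta/16$. Proposition \ref{main}
shows that the necessary and sufficient sample size is
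\[
\Theta(N^2/\delta)=\Theta(2^{5n/2}).
\]
This exceeds the count $2^{2n-2}$ of \cite{mm} by a factor exponential in
$n$, and it holds against testers with quantum memory. For such testers the
exact test at the same precision takes only $\Theta(2^{3n/2})$ uses
\cite{cwz}. The need to pass imperfect gates thus costs a full factor of
$N$.

Some limits should be stated. The lower bound is asymptotic, and its
constants are far from practical. It requires the margin to be a small
fraction of the tolerance, and it does not settle tests with a much wider
margin. The upper bounds count uses of the gate, not the work of preparing
states, measuring or computing. Finally, we do not know whether the factor
$\log^4(2\delta/\epsilon)$ in part (c) can be removed when both $\delta$
and $\epsilon/\delta$ are small.

\begin{thebibliography}{99}
\bibitem{mm} J. M. Myers and F. H. Madjid, ``Contact between laboratory
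instruments and equations of quantum mechanics,'' arXiv preprint, May 2000.
\bibitem{cwz} K. Chen, Q. Wang and Z. Zhang, ``Strict hierarchy for quantum
channel certification to unitary,'' arXiv:2604.26900.
\bibitem{ffgo} O. Fawzi, N. Flammarion, A. Garivier and A. Oufkir,
``Quantum channel certification with incoherent strategies,'' COLT 2023;
arXiv:2303.01188.
\bibitem{rs} O. Regev and L. Schiff, ``Impossibility of a quantum speed-up
with a faulty oracle,'' ICALP 2008.
\bibitem{jo} S. Jeon and C. Oh, ``On the query complexity of unitary
channel certification,'' npj Quantum Inf. (2026).
\bibitem{bw} J. Bao and Q. Wang, ``Optimal diamond distance estimation for
unitary channels,'' arXiv:2610.40623.
\bibitem{gjd} H. Ghosh, A. Jackson and A. Datta, ``Unitary channel testing
under a depolarizing noise assumption,'' arXiv:2606.10730.
\bibitem{gln} A. Gilchrist, N. K. Langford and M. A. Nielsen, ``Distance
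measures to compare real and ideal quantum processes,''
arXiv:quant-ph/0408063.
\bibitem{lu} Y. Lu, J. Y. Sim, J. Suzuki, B.-G. Englert and H. K. Ng,
``Direct estimation of minimum gate fidelity,'' arXiv:2004.02422.
\bibitem{mb} A. A. Mele and L. Bittel, ``Optimal learning of quantum
channels in diamond distance,'' arXiv:2512.10214.
\bibitem{cgoyz} K. Chen, F. Girardi, A. Oufkir, N. Yu and Z. Zhang,
``Quantum channel tomography: optimal bounds and a Heisenberg-to-classical
phase transition,'' arXiv:2604.17369.
\bibitem{ser} M. Simchowitz, A. El Alaoui and B. Recht, ``Tight query
complexity lower bounds for PCA via finite sample deformed Wigner law,''
STOC 2018.
\bibitem{hht} D. Halikias, M. E. Hochstenbach and A. Townsend,
``Transpose-free linear algebra,'' arXiv:2606.01335.
\bibitem{tw} E. Tang and J. Wright, ``Amplitude amplification and
estimation require inverses,'' arXiv preprint, 2025.
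\bibitem{beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf,
``Quantum lower bounds by polynomials,'' J. ACM {\bf 48}, 778 (2001).
\bibitem{chikuse} Y. Chikuse, ``The matrix angular central Gaussian
distribution,'' J. Multivariate Anal. {\bf 33}, 265 (1990).
\bibitem{ht} U. Haagerup and S. Thorbj{\o}rnsen, ``Random matrices with
complex Gaussian entries,'' Expo. Math. {\bf 21}, 293 (2003).
\bibitem{green} H. S. Green, ``Characteristic identities for generators of
GL($n$), O($n$) and Sp($n$),'' J. Math. Phys. {\bf 12}, 2106 (1971).
\bibitem{kp} S. N. Karp and K. Purbhoo, ``Universal Pl\"ucker coordinates
for the Wronski map and positivity in real Schubert calculus,''
arXiv:2309.04645.
\bibitem{altz} A. Alexandrov, S. Leurent, Z. Tsuboi and A. Zabrodin, ``The
master $T$-operator for the Gaudin model and the KP hierarchy,'' Nucl.
Phys. B {\bf 883}, 173 (2014).
\bibitem{bjy} A. Belovs, S. Jeffery and D. Yolcu, ``Taming quantum time
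complexity,'' Quantum {\bf 8}, 1444 (2024).
\bibitem{alo} Z. Allen-Zhu, Z. Liao and L. Orecchia, ``Spectral
sparsification and regret minimization beyond matrix multiplicative
updates,'' STOC 2015.
\bibitem{hkot} J. Haah, R. Kothari, R. O'Donnell and E. Tang,
``Query-optimal estimation of unitary channels in diamond distance,'' FOCS
2023.
\end{thebibliography}

\end{document}
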